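\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\newcommand{\head}[1]{\par\medskip\textbf{#1}}

\title{Fourth Powers, Rotations and Expanding Maps\\ with Small Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gromov's theorem on the {\it least curvature of
expanding maps} from $\R^m$ to the unit $N$-ball, for all $N>m$. The upper
bounds come from two explicit formulas, and need no random subspaces, binary
codes or normal bundles. The sharp lower bound is proved by a shortened form
of Petrunin's argument, together with the scalar curvature inequality on
which it rests.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Expanding maps.} Let $f:\R^m\to\R^N$ be smooth, and let $\dot f$ and
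$\ddot f$ denote its derivatives along a straight line $s\mapsto x+sv$. The
map is {\it expanding} if $|\dot f|\ge |v|$ along all lines.

\head{The relative curvature} of such a map measures how much it bends lines:
$$curv(f)=\sup_{x,\ v\ne0}
\frac{|\mbox{component of $\ddot f$ orthogonal to $\dot f$}|}{|\dot f|^2}.$$

\head{The problem} is to evaluate $\D(m,N)$, the infimum of $curv(f)$ over
the expanding maps from $\R^m$ to the unit ball $B^N(1)$. This number is
non-increasing in $N$.

It is convenient to bound the curvature first and the size afterwards. If
$F:\R^m\to\R^N$ is expanding, then so is $x\mapsto F(Rx)/R$, and therefore
$$|\ddot F|\le\kappa|\dot F|^2\ \mbox{ and }\ |F|\le R
\quad\Longrightarrow\quad \D(m,N)\le\kappa R.\leqno{[\kappa R]}$$

{\it Clifford Example.} The map $F(x)=(e^{ix_1},\dots,e^{ix_m})$ has
$\kappa=1$ and $R=\sqrt m$. Thus $\D(m,2m)\le\sqrt m$.

\subsection{Bounds on $\D(m,N)$}

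\textbf{1.1.A. Theorem.} {\it Let $N>m\ge1$.}

\smallskip
$\bullet_{large}$ {\it If $N\ge24m^2$, then}
$$\D(m,N)=\sqrt{\frac{3m}{m+2}}.$$

$\bullet_{middle}$ {\it If $2m\le N\le24m^2$, then}
$$\D(m,N)\le\frac{24m}{\sqrt N}.$$

$\bullet_{small}$ {\it If $N\le2m$, then}
$$\D(m,N)\le\frac{6m^{3/2}}{N-m}.$$

This contains the whole of the Euclidean $\D(m,N)$-Theorem 1.1.A of [Gr2022].
That theorem consists of $\bullet_{small}$ for $N<2m$, the equality
$\bullet_{large}$ for $N\ge100m^2$, and the inequality
$$\D(m,N)\le\sqrt{\frac{3m}{m+2}}+C_o\frac m{\sqrt N},\qquad N\ge2m,$$
with an unspecified universal constant. Here we get $C_o=24$.

\smallskip
{\it What is Quoted.} The upper bounds use Bertrand's postulate and calculus.
The lower bound uses the Gauss equation and three standard facts about Dirac
and Fredholm operators, which are stated in section 5.1.

\subsection{Earlier Proofs, Credits and the Plan}

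The theorem is due to Gromov, and its lower bound to Petrunin [Pet2023]. For
later accounts and developments see [Gr2025] and [CL2026].

\smallskip
{\it Large and middle $N$} (sections 2 and 3). Gromov immerses $\R^m$ into a
product of equal circles. For large $N$ he relies on spherical designs built
from binary codes. For middle $N$ he relies on estimates from the random proof
of Dvoretzky's theorem for $l_4^N$ [FLM1977], [PVZ2017].

We let the radii of the circles differ, a possibility considered in section
3.1 of [Gr2022] and in [CL2026]. Then any expression of $|v|^4$ as a sum of
fourth powers will serve, and one can be written down directly. Ours is a real
form of a known weighted design, made from the Erd\H os--Tur\'an Sidon set
[ET1941]; see [BH2016] and [JM2025], and compare [K1995]. The middle range then
follows by the familiar device of splitting the coordinates into blocks, so
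Dvoretzky's theorem is not needed at all.

\smallskip
{\it Small $N$} (section 4). The idea of iterating tori of revolution is
Gromov's. He doubles the dimension at each step and controls the result by flat
normal connections and focal radii. We rotate one coordinate at a time and
observe that the inequality $|\ddot F|\le2|\dot F|^2$ survives each rotation.
This bounds the relative curvature directly, and for every pair $m,N$.

\smallskip
{\it Lower bound} (section 5). The strategy, including the averaged Gauss
formula and the use of the position vector, is Petrunin's. We replace his appeal
to Schur's bow lemma by Taylor's formula. We also do without his conformal
change of metric, and so treat all $m$ at once. The obstruction to positive
scalar curvature is quoted in [Pet2023] and [Gr2022]. We prove it, in the
non-compact form needed here, by specializing the argument of Wang, Xie and Yu
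[WXY2021]. This is the only non-elementary step of the paper, and it does not
use the Atiyah--Singer theorem.

\section{Sums of Fourth Powers}

\textbf{2.A. $12m^2$-Lemma.} {\it There are non-zero vectors
$\xi_1,\dots,\xi_K\in\R^m$, with $K\le12m^2$, such that}
$$\sum_{j=1}^K\langle\xi_j,v\rangle^4=|v|^4
\quad\mbox{ for all }v\in\R^m.\leqno{[4]}$$

{\it Proof.} The case $m=1$ is trivial. For $m\ge2$, Bertrand's postulate gives
a prime $p$, necessarily odd, with $m<p<2m$. Put
$$z_{ab}(v)=\sum_{j=1}^m v_j\,e^{2\pi i(aj+bj^2)/p},\qquad a,b\in\mathbb F_p.$$
The average of $|z_{ab}|^4$ over $a,b$ is the sum of the products
$v_jv_kv_{j'}v_{k'}$ over the solutions of
$$j+k\equiv j'+k',\qquad j^2+k^2\equiv j'^2+k'^2\pmod p.$$
Since $p$ is odd, these congruences give $jk\equiv j'k'$. So the two pairs are
the roots of the same quadratic polynomial over $\mathbb F_p$, and they coincide
up to order. Hence
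$$\frac1{p^2}\sum_{a,b}|z_{ab}(v)|^4=2|v|^4-\sum_jv_j^4.$$
Next, $\cos^4\theta=\frac38+\frac12\cos2\theta+\frac18\cos4\theta$ shows that
$\sum_{\zeta^3=1}(\mathrm{Re}\,\zeta z)^4=\frac98|z|^4$ for $z\in\mathbb C$. Thus
$$|v|^4=\frac12\sum_jv_j^4+\frac4{9p^2}\sum_{a,b}\sum_{\zeta^3=1}
\big(\mathrm{Re}\,\zeta z_{ab}(v)\big)^4.$$
There are $m+3p^2\le m+3(2m-1)^2\le12m^2$ terms. Absorb the positive
coefficients into the linear forms and discard any zero forms. QED.

\section{Products of Circles and the Upper Bounds for $N\ge2m$}

\textbf{3.A. Optimal Immersion.} {\it There is a smooth map
$F_m:\R^m\to\R^{24m^2}$ such that, along all lines,}
$$|\ddot F_m|=|v|^2,\qquad|\dot F_m|=|v|,\qquad|F_m|^2=\frac{3m}{m+2}.$$

{\it Proof.} Let $\lambda=\sqrt{(m+2)/3}$. Applying the Laplacian in $v$ to
$[4]$ once, and then again, we get
$$\sum_j|\xi_j|^2\langle\xi_j,v\rangle^2=\lambda^2|v|^2,
\qquad\sum_j|\xi_j|^4=m\lambda^2.$$
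Define
$$F_m(x)=\Big(\lambda^{-2}|\xi_j|^2\,
e^{i\lambda\langle\xi_j,x\rangle/|\xi_j|}\Big)_{j=1,\dots,K}
\in\mathbb C^K\subset\R^{24m^2}.$$
Then
\begin{align*}
|\ddot F_m|^2&=\textstyle\sum_j\langle\xi_j,v\rangle^4=|v|^4,\\
|\dot F_m|^2&=\textstyle\lambda^{-2}\sum_j|\xi_j|^2\langle\xi_j,v\rangle^2=|v|^2,\\
|F_m|^2&=\textstyle\lambda^{-4}\sum_j|\xi_j|^4=m/\lambda^2.
\end{align*}
QED.

By $[\kappa R]$, this proves the upper bound in $\bullet_{large}$.

\head{3.B. Proof of $\bullet_{middle}$.} If $2m\le N<48m$, the Clifford example
gives $\D(m,N)\le\sqrt m<7m/\sqrt N$.

If $48m\le N\le24m^2$, let $d=\lfloor N/(48m)\rfloor$ and $k=\lceil m/d\rceil$.
Then $1\le d\le m$, $d\ge N/(96m)$ and $k\le2m/d$, so that
$$24d^2k\le48md\le N\qquad\mbox{and}\qquad3k\le576m^2/N.$$
The product of $k$ copies of $F_d$,
$$F=F_d\times\dots\times F_d:(\R^d)^k\to\R^{24d^2k}\subset\R^N,$$
satisfies, for $v=(v_1,\dots,v_k)\in(\R^d)^k$,
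$$|\dot F|=|v|,\qquad|\ddot F|^2=\sum_j|v_j|^4\le|v|^4,\qquad|F|^2\le3k.$$
Restrict $F$ to $\R^m\subset\R^{dk}$ and apply $[\kappa R]$ to get
$\D(m,N)\le\sqrt{3k}\le24m/\sqrt N$. QED.

\section{Rotations and the Upper Bound for $N\le2m$}

Call a smooth map $Y$ between Euclidean spaces {\it tame} if it is expanding
and $|\ddot Y|\le2|\dot Y|^2$ along all lines. Adding a constant vector to $Y$
preserves tameness.

\head{4.A. Rotation Lemma.} {\it If $Y=(r,Z):\R^d\to\R\times\R^{n-1}$ is tame
and $r\ge1$, then the map
$$W:\R^{d+1}\to\R^{n-1}\times\mathbb C,\qquad W(x,t)=\big(Z(x),\,r(x)e^{it}\big),$$
is tame.}

{\it Proof.} Along a line in $\R^{d+1}$ put $q=|\dot Y|^2$ and $b=r\dot t$. Then
$$|\dot W|^2=q+b^2\ge|\dot x|^2+\dot t^{\,2},$$
so $W$ is expanding. Since $\ddot t=0$,
$$\ddot W=\Big(\ddot Z,\ \Big(\ddot r-\frac{b^2}r+i\,\frac{2\dot rb}r\Big)e^{it}\Big).$$
Using $r\ge1$, $\dot r^2\le q$ and $|\ddot Y|\le2q$, we obtain
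$$|\ddot W|^2\le(|\ddot Y|+b^2)^2+4\dot r^2b^2
\le4q^2+8qb^2+b^4\le4(q+b^2)^2.$$
QED.

\head{4.B. Proof of $\bullet_{small}$.} Let $k=N-m\le m$. Define functions
$y_k,\dots,y_{2N-1}$ of the $m$ variables $t_k,\dots,t_{N-1}$ by
$y_k=\dots=y_{2k-1}=0$ and
$$y_{2n}+iy_{2n+1}=\Big(y_n+\frac nk\Big)e^{it_n},\qquad n=k,\dots,N-1.$$
They satisfy
$$|y_j|\le\frac jk-1.\leqno{[y]}$$
This is clear for $k\le j<2k$. If it holds for $j=n$, then
$$1\le y_n+\frac nk\le\frac{2n}k-1,$$
and so it holds for $j=2n$ and $j=2n+1$.

Now consider the maps
$$Y_n=(y_n,\dots,y_{2n-1}):\R^{n-k}\to\R^n,\qquad n=k,\dots,N,$$
where $Y_n$ depends on $t_k,\dots,t_{n-1}$. The map $Y_k$ is tame, its domain
being a point. The map $Y_{n+1}$ comes from $Y_n$ by the rotation 4.A with
$r=y_n+n/k\ge1$. Hence $Y_N:\R^m\to\R^N$ is tame. By $[y]$ and $2N-k\le3m$,
$$|Y_N|^2\le\frac1{k^2}\sum_{j=N}^{2N-1}(j-k)^2
\le\frac1{k^2}\int_0^{3m}s^2\,ds=\frac{9m^3}{k^2}.$$
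Apply $[\kappa R]$ with $\kappa=2$ and $R=3m^{3/2}/k$. QED.

\section{The Lower Bound}

\subsection{Scalar Curvature of Large Metrics on $\R^m$}

Let $g_0$ denote the Euclidean metric and $Sc$ the scalar curvature.

\head{5.1.A. Non-Positivity Lemma.} {\it For every smooth metric $g\ge g_0$ and
every smooth vector field $V$ on $\R^m$,
$$\inf\big(Sc+2\dv V-|V|^2\big)\le0,$$
where all three terms refer to $g$.}

\smallskip
This is known. The case $V=0$ goes back to Gromov and Lawson [GL1983], and the
general case follows from the inequalities for stabilized scalar curvature in
[Gr2023]. We include a proof, with the operator of [WXY2021], from the following
standard facts.

\smallskip
(i) {\it Lichnerowicz formula} [LM1989, II.8.8]. The Dirac operator of a spinor
bundle satisfies $\mathsf D^2=\nabla^*\nabla+\frac14Sc$.

(ii) {\it Fredholm criterion} [An1993]. Let $P$ be a self-adjoint operator of
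Dirac type on a complete manifold. If $\|Pu\|\ge\varepsilon\|u\|$ in $L^2$, for
some $\varepsilon>0$ and all $u\in C_c^\infty$ supported outside a fixed compact
set, then $P$ is Fredholm.

(iii) The index is constant along norm-continuous paths of Fredholm operators.

\head{Step 1. {\it A Potential.}} Suppose, to the contrary, that
$$S=\tfrac14\big(Sc+2\dv V-|V|^2\big)\ge(m+1)\varepsilon^2
\quad\mbox{ for some }\varepsilon>0.$$
Let $\rho=\pi/(2\varepsilon)$ and $Q=[-\rho,\rho]^m$. Take a compactly supported
smooth function $0\le\chi\le1$ equal to $1$ near $Q$. Replace $g$ by
$\chi g+(1-\chi)g_0\ge g_0$ and $V$ by $\chi V$. The new function $S$ is bounded
and is unchanged on $Q$. Choose $L>0$ with $S+L^2\ge(m+1)\varepsilon^2$
everywhere.

There is a smooth odd function $\phi$ on $\R$ with
$$0\le\phi'\le\varepsilon^2+\phi^2\qquad\mbox{and}\qquad
\phi=L\ \mbox{ on }[\rho,\infty).$$
Namely, take $\phi=\varepsilon\tan(\varepsilon\eta)$, where $\eta$ is smooth and
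odd, $0\le\eta'\le1$, and $\eta$ equals the constant
$\varepsilon^{-1}\arctan(L/\varepsilon)<\rho$ on $[\rho,\infty)$. Then
$$S+\sum_{j=1}^m\big(\phi(x_j)^2-\phi'(x_j)\big)\ge\varepsilon^2
\quad\mbox{ on }\R^m,\leqno{[\varepsilon]}$$
because every term of the sum is $\ge-\varepsilon^2$, and outside $Q$ one of them
equals $L^2$.

\head{Step 2. {\it An Operator without Kernel.}} Let $\Lambda$ be the exterior
algebra of the Euclidean $\R^m$, and let $\iota_j$ be the adjoint of
$e_j\wedge$. The $2m$ operators
$$c_j=e_j\wedge{}-\iota_j,\qquad\hat c_j=e_j\wedge{}+\iota_j$$
anticommute pairwise and interchange $\Lambda^{even}$ and $\Lambda^{odd}$. The
$c_j$ are skew with square $-1$, and the $\hat c_j$ are symmetric with square $1$.

Let $E_1,\dots,E_m$ be the $g$-orthonormal frame obtained from the coordinate
frame by the Gram--Schmidt process. Letting $E_j$ act by $c_j$ makes
$\R^m\times\Lambda$ a spinor bundle, with
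$$\nabla_Xu=Xu+\tfrac14\sum_{j,k}g(\nabla_XE_j,E_k)\,c_jc_ku,
\qquad\mathsf D=\sum_jc_j\nabla_{E_j}.$$
The $\hat c_j$ anticommute with $\mathsf D$. So, by (i), the operator
$P=\mathsf D+\sum_j\phi(x_j)\hat c_j$ satisfies
$$P^2=\nabla^*\nabla+\tfrac14Sc+\sum_j\phi(x_j)^2
+\sum_j\phi'(x_j)\Big(\sum_kdx_j(E_k)\,c_k\Big)\hat c_j.$$
The operator in the last bracket has norm $|dx_j|_g\le1$, since $g\ge g_0$.
Also, for $u\in C_c^\infty$, integration by parts with the volume of $g$ gives
$$0\le\int\big|\nabla u+\tfrac12V\otimes u\big|^2
=\int|\nabla u|^2-\tfrac14\int\big(2\dv V-|V|^2\big)|u|^2.$$
Together with $[\varepsilon]$, this yields
$$\|Pu\|^2\ge\int\Big(S+\sum_j\big(\phi(x_j)^2-\phi'(x_j)\big)\Big)|u|^2
\ge\varepsilon^2\|u\|^2.$$
By density, $P$ has no kernel in the Sobolev space $H^1=H^1(\R^m,\Lambda)$.

\head{Step 3. {\it The Index.}} Construct $P_s$ in the same way from the metric
$g_s=(1-s)g_0+sg$, $0\le s\le1$, with the same $\phi$. Outside a fixed compact
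set all $P_s$ coincide with $P=P_1$, and there they equal the Euclidean Dirac
operator plus a bounded term. Hence $P_s$ is self-adjoint in $L^2(g_s)$ with
domain $H^1$, and $P_s:H^1\to L^2$ is norm-continuous in $s$. It is Fredholm by
(ii) and step 2. By (iii), the index of its restriction from even to odd
sections,
$$\dim(\ker P_s)^{even}-\dim(\ker P_s)^{odd},$$
does not depend on $s$. It is $0$ for $s=1$.

On the other hand, $P_0$ is the sum of the anticommuting symmetric operators
$$T_j=e_j\wedge\big(\partial_j+\phi(x_j)\big)
+\iota_j\big(-\partial_j+\phi(x_j)\big),$$
so $\|P_0u\|^2=\sum_j\|T_ju\|^2$. Write $u=\sum_Iu_Ie_I$ in the standard basis of
$\Lambda$, where $I\subset\{1,\dots,m\}$, and let $\Phi'=\phi$. The equations
$T_ju=0$ say that
$$u_I=const_I\cdot\exp\Big(\sum_{j\in I}\Phi(x_j)-\sum_{j\notin I}\Phi(x_j)\Big).$$
Since $\Phi(t)=L|t|+O(1)$, this exponential is in $H^1$ exactly when
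$I=\emptyset$. So the index is $1$ for $s=0$. This contradiction proves 5.1.A.

\subsection{The Position Vector and Petrunin's Inequality}

\textbf{5.2.A. $\sqrt3$-Inequality.} {\it For all $N$, every smooth expanding map
$f:\R^m\to B^N(1)$ has}
$$\kappa=curv(f)\ge\sqrt{\frac{3m}{m+2}}.$$

{\it Proof.} We may assume that $\kappa\le2$. The induced metric $g$ satisfies
$g\ge g_0$, so it is complete. Let $\II$ be the second fundamental form of $f$
and $H$ its trace. Since $\II(v,v)$ is the component of $\ddot f$ orthogonal to
the whole tangent space, $|\II(v,v)|\le\kappa|v|_g^2$.

{\it Scalar curvature.} The mean of $v_av_bv_cv_d$ over the unit sphere of $\R^m$
is
$$\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{m(m+2)}.$$
So averaging $|\II(v,v)|^2\le\kappa^2$ over the $g$-unit vectors gives
$|H|^2+2|\II|^2\le m(m+2)\kappa^2$. By the Gauss equation,
$$Sc=|H|^2-|\II|^2\ge\tfrac32|H|^2-\tfrac12m(m+2)\kappa^2.\leqno{[Sc]}$$

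{\it Position vector.} Split the vector $f(x)$ into its tangent and normal parts,
$f=\tau+\nu$. Then
$$\dv\tau=\tfrac12\Delta_g|f|^2=m+\langle H,\nu\rangle.$$
Let $\gamma(s)$ be the image of the $g$-geodesic with $\gamma(0)=f(x)$ and
$\gamma'(0)=\tau=\tau(x)$. The function $h=|\gamma|^2\le1$ has
$$h'(0)=2|\tau|^2,\qquad
h''=2|\tau|^2+2\langle\gamma,\gamma''\rangle\ge(2-2\kappa)|\tau|^2\ge-2|\tau|^2.$$
By Taylor's formula,
$$1\ge h(1)\ge h(0)+|\tau|^2=|\nu|^2+2|\tau|^2.\leqno{[\tau]}$$

{\it Conclusion.} Take $V=\frac32m\,\tau$. By $[Sc]$ and $[\tau]$, at every point
\begin{align*}
Sc+2\dv V-|V|^2&+\tfrac12m(m+2)\kappa^2\\
&\ge\tfrac32|H|^2+3m^2+3m\langle H,\nu\rangle-\tfrac94m^2|\tau|^2\\
&=\tfrac32|H+m\nu|^2+3m^2-\tfrac32m^2\big(|\nu|^2+\tfrac32|\tau|^2\big)\\
&\ge\tfrac32m^2.
\end{align*}
Now 5.1.A gives $(m+2)\kappa^2\ge3m$. QED.

\smallskip
With 3.A this proves $\bullet_{large}$ and completes the proof of 1.1.A.

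\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

[An1993] N. Anghel, {\sl An abstract index theorem on non-compact Riemannian
manifolds}, Houston J. Math. 19 (1993), 223--237.

[BH2016] B. Bodmann, J. Haas, {\sl Achieving the orthoplex bound and constructing
weighted complex projective 2-designs with Singer sets}, Linear Algebra Appl.
511 (2016), 54--71.

[CL2026] O. Chodosh, C. Li, {\sl Immersions with small normal curvature},
arXiv:2602.15728.

[ET1941] P. Erd\H os, P. Tur\'an, {\sl On a problem of Sidon in additive number
theory, and on some related problems}, J. London Math. Soc. 16 (1941), 212--215.

[FLM1977] T. Figiel, J. Lindenstrauss, V. Milman, {\sl The dimension of almost
spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

[GL1983] M. Gromov, H. B. Lawson, {\sl Positive scalar curvature and the Dirac
operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

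[Gr2022] M. Gromov, {\sl Curvature, Expansion, Kolmogorov's Diameter, Hilbert's
Rational Designs and Overtwisted Immersions I}, arXiv:2210.13256.

[Gr2023] M. Gromov, {\sl Product Inequalities for $\mathbb T^\rtimes$-Stabilized
Scalar Curvature}, arXiv:2306.02932.

[Gr2025] M. Gromov, {\sl Lectures on Immersions with Controlled Curvatures},
arXiv:2511.01796.

[JM2025] J. Jasper, D. Mixon, {\sl Nearly tight weighted 2-designs in complex
projective spaces of every dimension}, arXiv:2501.14938.

[K1995] H. K\"onig, {\sl Isometric imbeddings of Euclidean spaces into finite
dimensional $l_p$-spaces}, Banach Center Publ. 34 (1995), 79--87.

[LM1989] H. B. Lawson, M.-L. Michelsohn, {\sl Spin Geometry}, Princeton
University Press (1989).

[Pet2023] A. Petrunin, {\sl Gromov's tori are optimal}, arXiv:2304.00886.

[PVZ2017] G. Paouris, P. Valettas, J. Zinn, {\sl Random version of Dvoretzky's
theorem in $l_p^n$}, arXiv:1510.07284.

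[WXY2021] J. Wang, Z. Xie, G. Yu, {\sl A proof of Gromov's cube inequality on
scalar curvature}, arXiv:2105.12054.

\end{document}
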